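\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{\CC}}
\newcommand{\ptorus}{\mathbb{T}_0}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\cell}{\mathcal{D}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\tr}{tr}
\newcommand{\uparc}[2]{\draw (#2,0) arc (0:180:{(#2-#1)/2});}
\newcommand{\dnarc}[2]{\draw (#1,0) arc (180:360:{(#2-#1)/2});}
\newcommand{\verts}[1]{\foreach \q in {#1} {\fill (\q,0) circle (1.5pt);}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Branched Cauchy-Riemann Structures on Once-Punctured\\
Torus Bundles from Semicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

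\begin{document}
\maketitle

\begin{abstract}
Casella showed that every hyperbolic once-punctured torus bundle has an ideal
cell decomposition that can be realised in Cauchy-Riemann (CR) space, giving a
CR structure branched along the edges. We give a short proof with a different
decomposition. In Heisenberg coordinates its edges project to semicircles that
do not cross within any cell, and each $3$--cell is the region above or below
the graph of a function. The two kinds of cells alternate around an edge, so
the ramification order is half the valence.
\end{abstract}

\section{Introduction}

A \emph{geometric structure} on a manifold is a system of local coordinates in
a homogeneous space $X$, with coordinate changes taken from a Lie group acting
on $X$. For cusped $3$--manifolds, Thurston~\cite{Thurston} produced hyperbolic
structures by cutting the manifold into ideal tetrahedra, placing each of them
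in hyperbolic space, and examining how they fit around the edges.

Falbel~\cite{Falbel} and Falbel--Wang~\cite{FalbelWang} carried this method
over to spherical \emph{Cauchy-Riemann} (CR) geometry, where $X$ is the
three-sphere and the group is $\PU(2,1)$. They obtained structures on the
figure eight knot complement that are \emph{branched}: the cells may wind
several times around an edge. Casella~\cite{Casella} extended Falbel's
construction to all hyperbolic once-punctured torus bundles. He subdivides and
partly collapses the monodromy triangulation of Floyd and
Hatcher~\cite{FloydHatcher}, and realises the result with two kinds of
tetrahedra and six kinds of slabs. The faces are parametrised in coordinates,
the gluings and the holonomy around the edges are checked by computation, and
the ramification orders come from three separate angle counts.

In this paper we reprove his main result~\cite[Theorem~1]{Casella} without
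those computations, in the following form.

\begin{thm}\label{thm:main}
Every hyperbolic once-punctured torus bundle $M_f$ has an ideal cell
decomposition $\cell_f$ with a finite geometric realisation in CR space, in
which the edges are arcs of $\CC$--circles. The realisation defines a branched
CR structure on $M_f$, whose branch locus is exactly the union of the edges of
$\cell_f$.

Moreover, every edge has even valence $2N\geq 6$, and its ramification order is
$N$.
\end{thm}

A single formula covers all edges, none of the orders is one, and monodromies
of positive and negative trace are treated together.

The idea is to reduce the problem to a drawing in the plane. An eigenvector of
the monodromy places the vertices on the real axis of Heisenberg space
$\CC\times\RR$, and then the edges project to semicircles in $\CC$. We use
cells so simple that their semicircles cannot cross. The boundary of each cell
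can therefore be realised as the graph of a function on $\CC$. The cells come
in two colours, and we send those of one colour above their graphs and the
others below.

This last step is Alexander's device for mapping a manifold onto a sphere by a
branched covering~\cite{Alexander}. The layering of cells follows Floyd and
Hatcher. Edges on $\CC$--circles, bigons and vertical projection are already
used in~\cite{Falbel,Casella}. Projecting the vertices along an eigendirection
is familiar from real solutions of Thurston's equations, see
Danciger~\cite[\S7]{Danciger}, and the arcs of $\CC$--circles with endpoints on
the real axis belong to a classical family, see
Falbel--Guilloux--Will~\cite{FGW}. We use the definitions of~\cite{Casella}
but none of its results. Our structures are not the ones constructed there, and
we do not recover the additional properties of their holonomy discussed
in~\cite[\S6.2]{Casella} (cf.~\S\ref{subsec:holonomy}).

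Section~\ref{sec:bundles} fixes notation, and \S\ref{sec:decomposition} builds
$\cell_f$. The CR edges and cells are described in \S\ref{sec:CR}, and
Theorem~\ref{thm:main} is proved in \S\ref{sec:structures}. In
\S\ref{sec:properties} we list the ramification orders in terms of the
monodromy and identify the holonomy.

\section{Once-punctured torus bundles}\label{sec:bundles}

A matrix $f\in\SL(2,\ZZ)$ acts on the once-punctured torus
$\ptorus:=(\RR^2\setminus\ZZ^2)/\ZZ^2$. The associated \emph{once-punctured
torus bundle} is
\[
M_f:=\ptorus\times[0,1]\,/\,(p,0)\sim(f(p),1).
\]
Conjugate matrices give diffeomorphic bundles, and $M_f$ is hyperbolic if and
only if $|\tr f|>2$ (see~\cite[\S1]{Gueritaud}). We assume this inequality from
now on.

\section{The ideal cell decomposition}\label{sec:decomposition}

An \emph{ideal cell decomposition} of $M_f$ is a CW structure on its one-point
compactification, whose only vertex is the added point. We regard it as a
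collection of closed $3$--cells glued by face pairings. The \emph{valence} of
an edge is the number of edges of these $3$--cells that are identified to it.

\subsection{Flip sequence}

Every matrix in $\SL(2,\ZZ)$ of trace greater than $2$ is conjugate to a
product of the matrices
\[
R:=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad
L:=\begin{pmatrix}1&0\\1&1\end{pmatrix}
\]
in which both occur~\cite[Proposition~2.1]{Gueritaud}. Hence we may assume that
$f=\pm X_1\cdots X_m$ for such a word, the \emph{flip sequence} of $f$.

For $0\le j\le m$, let $u_j,v_j$ be the columns of $X_1\cdots X_j$. They form a
positively oriented basis of $\ZZ^2$ and have non-negative entries. We call the
passage from one basis to the next a \emph{step}. A step keeps one basis vector
$y$, discards the other one $x$, and creates
\[
w:=x+y.
\]
As both letters occur, $u_0$ and $v_0$ are each discarded at some step.

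\begin{lem}\label{lem:ell}
There is a linear map $\ell:\RR^2\to\RR$ which is positive on all $u_j,v_j$, is
injective on $\ZZ^2$, and satisfies $\ell\circ f=\lambda\ell$ for a real number
$\lambda\ne0$.
\end{lem}

\begin{proof}
The matrix $X_1\cdots X_m$ has positive entries, so it has a left eigenvector
$\ell$ with positive entries. The corresponding eigenvalue $\lambda$ of $f$ is
irrational, since a rational root of $\lambda^2-(\tr f)\lambda+1$ would be
$\pm1$ and would force $|\tr f|=2$. As $\lambda=\ell(f(u_0))/\ell(u_0)$, the
ratio $\ell(v_0)/\ell(u_0)$ is irrational too.
\end{proof}

\subsection{The decomposition}

For each vector $d$ among the $\pm u_j,\pm v_j$, choose a parametrised arc
$e_d:[0,1]\to\RR^2$ from $0$ to $d$ by bending the straight segment slightly
\emph{to its left}. The map $f$ preserves orientation and takes
$\{\pm u_0,\pm v_0\}$ onto the disjoint set $\{\pm u_m,\pm v_m\}$, so we can
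arrange that
\begin{equation}\label{eq:arcs}
e_{f(d)}=f\circ e_d\qquad\text{for } d\in\{\pm u_0,\pm v_0\}.
\end{equation}
We also write $e_d$ for the integer translates of this arc and for its image in
$\ptorus$. The arcs $e_d$ and $e_{-d}$ bound a thin bigon $B_d$ around the
straight segment.

Consider one step. The straight segments $x,y,w$ form an ideal triangulation of
$\ptorus$. If the bending is small enough, the bigons $B_x,B_y,B_w$ have
disjoint closures in $\ptorus$, and their complement consists of two triangles:
$T_+$ with sides $e_x,e_y,e_{-w}$, and $T_-$ with sides $e_{-x},e_{-y},e_w$.
Joining these pieces along arcs, we form two further triangles and two
quadrilaterals:
\begin{align*}
S&:=T_+\cup e_{-w}\cup B_w, & Q&:=S\cup e_w\cup T_-,\\
S'&:=T_-\cup e_{-x}\cup B_x, & Q'&:=S'\cup e_x\cup T_+.
\end{align*}
Thus the arcs $e_{\pm x},e_{\pm y}$ of the old basis cut $\ptorus$ into
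$B_x,B_y,Q$, and the arcs $e_{\pm y},e_{\pm w}$ of the new basis cut it into
$B_y,B_w,Q'$. The bigon $B_w$ runs along a diagonal of $Q$, and $B_x$ runs
along a diagonal of $Q'$. The boundary of the quadrilateral of a basis $(u,v)$
lifts to the directed cycle
\begin{equation}\label{eq:cycle}
0\to u\to u+v\to v\to0.
\end{equation}

We pass from the old subdivision to the new one by the six moves of
Table~\ref{table:moves}. Each takes place in a disc, where it replaces the
\emph{lower faces} with the \emph{upper faces}. Moves 3 and 6 do not alter the
subdivision, but they too will contribute a $3$--cell. One face in each row is
marked with a star. It is the face that will pass through the point $\infty$ of
CR space.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|l|}
\hline
Row & Move & Disc & Lower faces & Upper faces & Edges $e_d$, for $d=$\\
\hline
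1 & insert $e_w$    & $Q$   & $Q$            & $S,\ T_-^*$    & $\pm x,\ \pm y,\ w$\\
2 & insert $e_{-w}$ & $S$   & $S$            & $T_+,\ B_w^*$  & $x,\ y,\ \pm w$\\
3 & no change       & $B_w$ & $B_w^*$        & $B_w$          & $\pm w$\\
4 & erase $e_{-x}$  & $S'$  & $T_-^*,\ B_x$  & $S'$           & $\pm x,\ -y,\ w$\\
5 & erase $e_x$     & $Q'$  & $S',\ T_+$     & $Q'^{*}$       & $x,\ \pm y,\ \pm w$\\
6 & no change       & $Q'$  & $Q'^{*}$       & $Q'$           & $\pm y,\ \pm w$\\
\hline
\end{tabular}
\caption{The six $3$--cells of one step.}
\label{table:moves}
\end{table}

Let $P_1,\dots,P_{6m}\subset\ptorus$ be the open discs of all the moves, in
order. They cover $\ptorus$: the initial quadrilateral is $P_1$, and each
initial bigon, with its sides, lies in the disc $Q'$ of the step that discards
its vector. Choose continuous functions $\eta_i\ge0$ on $\ptorus$ that are
positive exactly on $P_i$, and put
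\[
H_i:=\frac{\eta_1+\dots+\eta_i}{\eta_1+\dots+\eta_{6m}},
\qquad\text{so that}\qquad 0=H_0\le H_1\le\dots\le H_{6m}=1.
\]
Give the graph of $H_i$ the subdivision of $\ptorus$ reached after $i$ moves.
The graphs of $H_{i-1}$ and $H_i$ separate exactly over $P_i$, and elsewhere
they carry the same cells.

Fix a lift of $P_i$ to $\RR^2$. Its closure $\overline P_i$ is an embedded
polygon with vertices in $\ZZ^2$. Let $\sigma_i$ be the ball obtained from
$\overline P_i\times[0,1]$ by collapsing each vertical segment over
$\partial\overline P_i$, with its bottom and top divided into the lower and
upper faces of the move. The map
\[
(p,r)\longmapsto\bigl(p,\,(1-r)H_{i-1}(p)+rH_i(p)\bigr)
\]
takes $\sigma_i$, less its vertices, onto the region between the two graphs.
These regions fill $\ptorus\times[0,1]$ and have disjoint interiors.
By~\eqref{eq:arcs}, $f$ matches the subdivisions at heights $0$ and $1$.
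Therefore the $\sigma_i$ are the $3$--cells of an ideal cell decomposition
$\cell_f$ of $M_f$.

Using the chosen lifts, we view the edges and faces of each $\sigma_i$ as arcs
and polygons in $\RR^2$. A $3$--cell is \emph{odd} or \emph{even} according to
the number of its row.

\begin{lem}\label{lem:pairings}
Every face pairing of $\cell_f$ joins an odd cell to an even cell, and the two
paired faces are both starred or both unstarred. The pairing has the form
$p\mapsto f^k(p)+q$, with $k\in\ZZ$ and $q\in\ZZ^2$, and it preserves the
parametrisations of the edges.
\end{lem}

\begin{proof}
Within a step, the faces $S,T_-^*,T_+,B_w^*,S',Q'^{*}$ join the rows
$(1,2)$, $(1,4)$, $(2,5)$, $(2,3)$, $(4,5)$, $(5,6)$ respectively. The upper
face of row~6 is glued to the face $Q$ in row~1 of the next step. The upper
face of row~3 is glued to the face $B_x$ in row~4 of the step that discards its
vector. Here steps are ordered cyclically. Two lifts of a face differ by an
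integer translation, composed with $f^{\pm1}$ if the pairing comes from the
identification of heights $0$ and $1$. The last claim follows
from~\eqref{eq:arcs}.
\end{proof}

\subsection{Combinatorics around the edges}

Each step creates two edges $e_w,e_{-w}$ of $\cell_f$, and every edge arises in
this way. Continuing cyclically, the pair is kept for some number $n\ge0$ of
steps and then discarded. This corresponds to a subword $RL^nR$ or $LR^nL$ of
the periodically repeated flip sequence.

\begin{lem}\label{lem:valence}
The edges $e_w$ and $e_{-w}$ have valences $4n+10$ and $4n+6$ respectively,
unless $\tr f<0$ and $w\in\{u_m,v_m\}$. In that case both have valence $4n+8$.
\end{lem}

\begin{proof}
In the last column of Table~\ref{table:moves}, the vectors $w,y,x$ occur
$6,4,4$ times, and $-w,-y,-x$ occur $4,4,2$ times. This gives $6+4n+4$ and
$4+4n+2$. In the exceptional case the gluing identifies $e_{\pm u_m}$ with
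$e_{\mp u_0}$ and $e_{\pm v_m}$ with $e_{\mp v_0}$, so the last summands are
exchanged.
\end{proof}

\section{CR Geometry}\label{sec:CR}

\emph{CR space} is the three-sphere in $\CC\mathbb P^2$ on which the Hermitian
form $Z_1\overline Z_3+|Z_2|^2+Z_3\overline Z_1$ vanishes. The projective
unitary group $\PU(2,1)$ of this form acts on it by \emph{CR transformations}.
We use the \emph{Heisenberg model} $\Hb=(\CC\times\RR)\cup\{\infty\}$, in which
\[
(z,t)=\bigl[\tfrac12(it-|z|^2):z:1\bigr],\qquad\infty=[1:0:0].
\]
A \emph{$\CC$--circle} is a circle cut out of the sphere by a complex
projective line. Two examples are the vertical axis $\{z=0\}\cup\{\infty\}$ and
the unit circle $\{|z|=1,\ t=0\}$. The group $\PU(2,1)$ acts transitively on
pairs consisting of a $\CC$--circle and a point on it. See~\cite{Goldman} for
this background.

To a real affine map $A(z)=\mu z+c$, with $\mu\in\RR\setminus\{0\}$ and
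$c\in\RR$, we associate the CR transformation
\[
\hat A:=\begin{bmatrix}\mu&-c&-c^2/(2\mu)\\0&1&c/\mu\\0&0&1/\mu\end{bmatrix},
\qquad
\hat A(z,t)=\bigl(\mu z+c,\ \mu^2t-2\mu c\operatorname{Im}z\bigr).
\]
The assignment $A\mapsto\hat A$ is a homomorphism. The map $\hat A$ fixes
$\infty$ and covers $A$ under the vertical projection $(z,t)\mapsto z$. It
preserves the upward direction, even when $\mu<0$.

\subsection{CR Edges}

Given distinct $a,b\in\RR$, let $C$ be the real affine map with $C(1)=a$ and
$C(-1)=b$. The \emph{CR edge} from $(a,0)$ to $(b,0)$ is the arc of
$\CC$--circle
\[
E_{a,b}(s):=\hat C(e^{i\pi s},0),\qquad s\in[0,1].
\]
It projects homeomorphically to a semicircle with endpoints $a$ and $b$, which
lies \emph{below} the real axis if $a<b$ and \emph{above} it if $a>b$. By
construction, every real affine map $A$ satisfies
\begin{equation}\label{eq:natural}
\hat A\circ E_{a,b}=E_{A(a),A(b)}.
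\end{equation}

\subsection{CR Cells}

For a continuous function $h:\CC\to\RR$, put
\[
W_h^+:=\{t\ge h(z)\}\cup\{\infty\},\qquad
W_h^-:=\{t\le h(z)\}\cup\{\infty\},\qquad
\Sigma_h:=W_h^+\cap W_h^-.
\]
The shear $(z,t)\mapsto(z,t-h(z))$ extends to a homeomorphism of $\Hb$. Hence
$W_h^+$ and $W_h^-$ are closed balls with boundary $\Sigma_h$, and vertical
projection identifies $\Sigma_h$ with $\Ch=\CC\cup\{\infty\}$. Each $\hat A$
takes $W_h^\pm$ to a ball of the same form and the same sign.

\begin{lem}\label{lem:graphs}
Let $\Omega\subset\Ch$ be open, and suppose that $h=h'$ on $\Omega\cap\CC$. Let
$F$ be the part of $\Sigma_h$ over $\Omega$. Then in some neighbourhood of $F$,
the balls $W_h^+$ and $W_{h'}^-$ meet exactly in $F$, and together they fill
that neighbourhood.
\end{lem}

\begin{proof}
It suffices to see that $W_{h'}^-$ coincides with $W_h^-$ near each point of
$F$. This is clear at finite points. If $\infty\in\Omega$, the two balls differ
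only between the graphs of $h$ and $h'$ over the compact set
$\CC\setminus\Omega$, so they also coincide near $\infty$.
\end{proof}

\section{Branched CR structures on once-punctured torus bundles}
\label{sec:structures}

A \emph{branched CR structure} is given by an atlas of maps to $\Hb$ which on
overlaps differ locally by CR transformations. Up to a homeomorphism of the
source and a CR transformation of the target, each chart is required to be
locally of the form
\[
\xi_N(z,t):=(z^N,t),\qquad N\ge1.
\]
The points that correspond to the axis $z=0$ for some $N\ge2$ form the
\emph{branch locus}, and $N$ is their \emph{ramification order}.

\subsection{Finite geometric realisations}

Following~\cite[\S5.1]{Casella}, a \emph{finite geometric realisation} of
$\cell_f$ consists of an embedding $\phi_\sigma:\sigma\to\Hb$ of each closed
$3$--cell, vertices included, and a CR transformation $G$ for each face pairing
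$g$. If $g$ takes $F\subset\sigma$ to $F'\subset\sigma'$, we require that
\begin{equation}\label{eq:pairing}
G\circ\phi_\sigma=\phi_{\sigma'}\circ g\quad\text{on } F.
\end{equation}
We also require $G$ to be \emph{monotone}: in a neighbourhood of their common
open face, the balls $G\phi_\sigma(\sigma)$ and $\phi_{\sigma'}(\sigma')$ meet
only in that face. (For closed faces, see Remark~\ref{rem:closed}.)

We begin with the $1$--skeleton of a $3$--cell $\sigma$. Each of its edges is a
parametrised arc $p+e_d$ with $p\in\ZZ^2$, and we set
\[
\phi_\sigma\bigl(p+e_d(s)\bigr):=E_{\ell(p),\,\ell(p+d)}(s).
\]
The vertical projection of this map to $\CC$ is the \emph{drawing} of $\sigma$
(see Figure~\ref{fig:drawings}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.98,every node/.style={font=\small}]
\begin{scope}
\dnarc{0}{1}\dnarc{1}{2.6}\dnarc{0}{2.6}\uparc{0}{1.6}\uparc{1.6}{2.6}
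\verts{0,1,1.6,2.6}
\node at (0.8,0.35) {$Q$}; \node at (0.95,-0.85) {$S$};
\node at (2.3,1.05) {$T_-^*$}; \node at (1.3,-1.7) {Row 1};
\end{scope}
\begin{scope}[xshift=3.3cm]
\dnarc{0}{1}\dnarc{1}{2.6}\dnarc{0}{2.6}\uparc{0}{2.6}
\verts{0,1,2.6}
\node at (1.3,0.5) {$T_+$}; \node at (0.95,-0.85) {$S$};
\node at (2.55,1.15) {$B_w^*$}; \node at (1.3,-1.7) {Row 2};
\end{scope}
\begin{scope}[xshift=6.6cm]
\dnarc{0}{2.6}\dnarc{1.6}{2.6}\uparc{0}{1.6}\uparc{1.6}{2.6}
\verts{0,1.6,2.6}
\node at (0.8,-0.2) {$S'$}; \node at (2.1,0) {$B_x$};
\node at (2.3,1.05) {$T_-^*$}; \node at (1.3,-1.7) {Row 4};
\end{scope}
\begin{scope}[xshift=9.9cm]
\dnarc{0}{2.6}\dnarc{1.6}{2.6}\dnarc{2.6}{4.2}\uparc{0}{1.6}\uparc{1.6}{4.2}
\verts{0,1.6,2.6,4.2}
\node at (0.8,-0.2) {$S'$}; \node at (2.9,0.5) {$T_+$};
\node at (1.4,1.15) {$Q'^{*}$}; \node at (2.1,-1.7) {Row 5};
\end{scope}
\end{tikzpicture}
\caption{The drawings for a letter $L$. Those of rows 3 and 6 are the outer
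curves of rows 2 and 5. For a letter $R$, reflect each picture in a vertical
line.}
\label{fig:drawings}
\end{figure}

\begin{lem}\label{lem:drawing}
The drawing of each $3$--cell is injective, and the boundary of the starred
face encloses the rest of the drawing.
\end{lem}

\begin{proof}
The $1$--skeleton is contained in the union of the boundary of a quadrilateral
and the two arcs along one of its diagonals. The quadrilateral is $Q$ in rows
1--3 and $Q'$ in rows 4--6. By Lemma~\ref{lem:ell}, its four vertices have
distinct images, the first two sides in~\eqref{eq:cycle} are drawn below the
real axis, and the last two above. One diagonal arc is drawn on each side. A
diagonal shares one vertex with every side of the quadrilateral, so any two
semicircles in the same half-plane have exactly one common endpoint. Their
circles are tangent there and meet nowhere else. This proves injectivity.

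The starred face is $T_-$, $B_w$ or $Q'$. In each case its boundary is drawn
from left to right below the axis and back from right to left above it, and it
contains $e_w$. It therefore encloses the half-disc between the semicircle of
$e_w$ and the axis. Any other edge of the cell is $e_x$ or $e_y$, and it shares
a triangle $S$ or $S'$ with $e_w$. Since $\ell(w)=\ell(x)+\ell(y)$ with both
terms positive, that edge is drawn in this half-disc.
\end{proof}

For a face $F$ of $\sigma$, let $\Omega_F\subset\Ch$ be the closed disc
\emph{outside} the drawing of $\partial F$ if $F$ is starred, and the closed
disc \emph{inside} it otherwise. The drawing of $\sigma$ is either a Jordan
curve, or a theta graph whose three cycles are the boundaries of the three
faces. By the Jordan--Schoenflies theorem and Lemma~\ref{lem:drawing}, the
discs $\Omega_F$ of the faces of $\sigma$ are the closures of its complementary
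regions. In particular they tile $\Ch$.

\begin{lem}\label{lem:realisation}
The maps $\phi_\sigma$ extend to a finite geometric realisation of $\cell_f$,
in which odd cells are balls $W_h^+$, even cells are balls $W_h^-$, and all
face pairings have the form $\hat A$.
\end{lem}

\begin{proof}
Let $g(p)=f^k(p)+q$ pair the face $F$ of an odd cell $\sigma$ with the face
$F'$ of an even cell $\sigma'$, as in Lemma~\ref{lem:pairings}. Put
\[
A(z):=\lambda^kz+\ell(q),\qquad G:=\hat A.
\]
Then $\ell\circ g=A\circ\ell$, so~\eqref{eq:natural} shows
that~\eqref{eq:pairing} holds on $\partial F$. Moreover
$A(\Omega_F)=\Omega_{F'}$, because $A$ fixes $\infty$ and the two faces are
both starred or both unstarred.

The curve $\phi_\sigma(\partial F)$ is the graph of a continuous function on
$\partial\Omega_F$. Extend this function continuously to $\Omega_F\cap\CC$, by
Tietze's theorem. The graph of the extension, with $\infty$ added if $F$ is
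starred, is a closed disc. Extend $\phi_\sigma$ to a homeomorphism from $F$
onto this disc, and define $\phi_{\sigma'}$ on $F'$ by~\eqref{eq:pairing}. Then
$\phi_{\sigma'}(F')$ is a graph over $\Omega_{F'}$. Every face of every
$3$--cell takes part in exactly one pairing, so these choices do not interfere.

Now let $\sigma$ be any $3$--cell. Its discs $\Omega_F$ tile $\Ch$, and the
functions on them agree along the drawing. They combine to a continuous
function $h:\CC\to\RR$, and $\phi_\sigma$ is a homeomorphism
$\partial\sigma\to\Sigma_h$. Extend it by coning to a homeomorphism onto
$W_h^+$ if $\sigma$ is odd, and onto $W_h^-$ if $\sigma$ is even. Each pairing
$G$ is monotone by Lemma~\ref{lem:graphs}, applied to the interior of
$\Omega_{F'}$.
\end{proof}

\subsection{The structure}

\begin{thm}\label{thm:structure}
The realisation of Lemma~\ref{lem:realisation} defines a branched CR structure
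on $M_f$, which is unbranched away from the edges. Every edge has even valence
$2N$, and the ramification order around it is $N$.
\end{thm}

\begin{proof}
In the interior of a $3$--cell we use the chart $\phi_\sigma$. Near a point of
an open face we use $G\circ\phi_\sigma$ on one side and $\phi_{\sigma'}$ on the
other. This is a local homeomorphism by Lemma~\ref{lem:graphs}.

Let $p$ be a point of an edge $e$. Odd and even cells alternate around $e$, so
its valence is an even number $2N$. List them cyclically as
$\tau_1,\dots,\tau_{2N}$, with $F_i$ the face between $\tau_i$ and
$\tau_{i+1}$. Move the realisations of $\tau_2,\dots,\tau_{2N}$ in turn by the
face pairings, so that consecutive ones agree on $F_1,\dots,F_{2N-1}$. They all
send $e$ to the same CR edge $E$. The pairing along $F_{2N}$ has now become a
map $\hat A$ that fixes both endpoints of $E$. An affine map with two fixed
points is the identity, so the realisations agree on $F_{2N}$ as well. Together
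they define a map $\phi$ on a neighbourhood of $p$.

Let $\gamma$ be the semicircle under $E$. Take a small open round disc
$\Delta\subset\CC$, centred at the projection of $\phi(p)$, which meets the
drawings of the $2N$ moved cells only in $\gamma$. The arc $\gamma$ cuts
$\Delta$ into two halves. The two faces of $\tau_i$ at $e$ lie over different
halves, so $F_i$ lies over a half $\Delta_i$ that alternates with $i$. Over
$\Delta_i$, one of the cells $\tau_i,\tau_{i+1}$ consists of everything above
$F_i$, and the other of everything below. These two pieces make up one copy
$K_i$ of $\Delta_i\times\RR$.

The edge $E$ divides the wall $(\gamma\cap\Delta)\times\RR$ into an upper and a
lower part. The blocks $K_{i-1}$ and $K_i$ are attached to each other inside
$\tau_i$: along the upper part if $\tau_i$ is odd, and along the lower part if
it is even. Thus two consecutive blocks make one full turn around $E$, and the
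cyclic union of $K_1,\dots,K_{2N}$ is the $N$--fold cyclic cover of
$\Delta\times\RR$ branched along $E$. A small neighbourhood of $p$ in this
cover is a neighbourhood of $p$ in $M_f$, on which the covering map is $\phi$.
Since $E$ lies on a $\CC$--circle, a CR transformation takes $\phi(p)$ to the
origin and $E$ into the vertical axis. Over a small round cylinder about the
origin, the cover is then $\xi_N$.

All these charts are assembled from the maps $\phi_\sigma$ by the same face
pairings, so any two of them differ locally by a CR transformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:realisation} and Theorem~\ref{thm:structure}. By
Lemma~\ref{lem:valence} every valence is at least $6$, so every edge belongs to
the branch locus.
\end{proof}

\begin{rem}\label{rem:closed}
One can also make the two balls of each pairing meet in nothing but their
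common \emph{closed} face. Using the cone structures, take a collar of each
face $F$ in both adjacent cells, pinched along $\partial F$ and otherwise
contained in the neighbourhood given by Lemma~\ref{lem:graphs}. The two collars
form an embedded ball, which meets what remains of either cell in exactly one
closed face. Declare these balls to be new $3$--cells. The edges and the
structure are unchanged and all valences double, so the ramification order
becomes a quarter of the valence.
\end{rem}

\section{Properties of the Structures}\label{sec:properties}

\subsection{Branch locus}

The branch locus consists of $2m$ properly embedded lines. By
Lemma~\ref{lem:valence} and Theorem~\ref{thm:structure}, the two lines
associated to a subword $RL^nR$ or $LR^nL$ have ramification orders $2n+5$ and
$2n+3$. The only exceptions occur when $\tr f<0$, for the pairs $e_{\pm u_m}$
and $e_{\pm v_m}$, where both orders are $2n+4$. For example, the figure eight
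knot complement has $f=RL$. Its decomposition has twelve $3$--cells and four
edges, of orders $7,5,7,5$.

\subsection{The holonomy representation}\label{subsec:holonomy}

The deck group of the cover $(\RR^2\setminus\ZZ^2)\times\RR\to M_f$ is
$\ZZ^2\rtimes_f\ZZ$, which acts on the first factor by the maps
$p\mapsto f^k(p)+q$. By the proof of Lemma~\ref{lem:realisation}, the holonomy
is the quotient map $\pi_1(M_f)\to\ZZ^2\rtimes_f\ZZ$ followed by
\[
\bigl(p\mapsto f^k(p)+q\bigr)\longmapsto\hat A,\qquad
A(z)=\lambda^kz+\ell(q).
\]
Its image is solvable and fixes $\infty$. It is not discrete, as $\ell(\ZZ^2)$
is dense in $\RR$. This distinguishes our structures from those
of~\cite{Falbel,Casella}, whose holonomy takes the fibre group into the
Eisenstein--Picard modular group.

\begin{thebibliography}{10}

\bibitem{Alexander}
J.~W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc.
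\textbf{26} (1920), 370--372.

\bibitem{Casella}
A.~Casella, \emph{Branched Cauchy-Riemann structures on once-punctured torus
bundles}, arXiv:1902.03662 (2019).

\bibitem{Danciger}
J.~Danciger, \emph{Ideal triangulations and geometric transitions}, J. Topol.
\textbf{7} (2014), 1118--1154.

\bibitem{Falbel}
E.~Falbel, \emph{A spherical CR structure on the complement of the figure eight
knot with discrete holonomy}, J. Differential Geom. \textbf{79} (2008),
69--110.

\bibitem{FGW}
E.~Falbel, A.~Guilloux and P.~Will, \emph{Slim curves, limit sets and spherical
CR uniformisations}, Groups Geom. Dyn. \textbf{18} (2024), 1507--1557.

\bibitem{FalbelWang}
E.~Falbel and J.~Wang, \emph{Branched spherical CR structures on the complement
of the figure-eight knot}, Michigan Math. J. \textbf{63} (2014), 635--667.

\bibitem{FloydHatcher}
W.~Floyd and A.~Hatcher, \emph{Incompressible surfaces in punctured-torus
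bundles}, Topology Appl. \textbf{13} (1982), 263--282.

\bibitem{Goldman}
W.~M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press,
1999.

\bibitem{Gueritaud}
F.~Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus
bundles and two-bridge link complements}, with an appendix by D.~Futer, Geom.
Topol. \textbf{10} (2006), 1239--1284.

\bibitem{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture
notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
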